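\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\bf Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\G{\mathbb{G}_m}
\def\bT{\mathbf{T}}
\def\bK{\mathbf{K}}
\def\bS{\mathbf{S}}
\def\bR{\mathbf{R}}
\def\bE{\mathbf{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\rB{\mathrm{B}}
\def\rE{\mathrm{E}}
\def\odd{\mathrm{odd}}

\title{Equivariant cohomology of arbitrary group embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
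We compute the rational cohomology rings, equivariant and ordinary, of every
embedding of a connected complex reductive group, with no assumption on
singularities or completeness. For complete embeddings, the congruences found by
Gonzales in the rationally smooth case always describe the equivariant cohomology
modulo its nilradical, and the nilradical is zero exactly when the odd cohomology
is zero. For simple embeddings this is equivalent to rational smoothness. In
general it does not follow from the vanishing of the odd cohomology of the
associated toric variety.
\end{abstract}

\maketitle

\section*{Introduction and motivation}

Let $G$ be a connected complex reductive group with maximal torus $T$ and Weyl
group $W$. A {\em group embedding} is a normal irreducible $G\times G$-variety $X$
with an open orbit $G/Z$, where $Z$ is a central subtorus, possibly trivial. The
projective ones are the projectivizations $\P_\epsilon(M)$ of reductive monoids
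with zero. The closure $Y\subset X$ of $T/Z$ is the {\em associated toric variety}.

\smallskip

The equivariant cohomology of regular embeddings was determined by Bifet, De
Concini and Procesi \cite{bdp}, Littelmann and Procesi \cite{lp}, and Brion
\cite{bri}. Gonzales \cite[Theorem 3.8]{go} extended this to projective embeddings
that are {\em rationally smooth}. He proved that $H^*_{T\times T}(X)$ then injects
into the equivariant cohomology of the closed orbits, and that the image is cut out
by congruences attached to the idempotents of rank two.

Rational smoothness is restrictive: by Renner \cite{re:rat} it forces $Y$ to be
simplicial. For worse singularities, the available results concern other theories,
namely intersection cohomology \cite{bj} and operational $K$-theory and Chow rings
\cite{go:k,go:chow}, or else the case $G=T$. There the cohomology can be expressed
through the fan \cite{lu,bbfk,wzz,fr,so}, and odd classes do occur; see \cite{pa}
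for generic torus orbit closures in Grassmannians of planes.

\smallskip

In this article we remove both hypotheses, rational smoothness and projectivity.
Let $E$ be the poset of $T$-orbits in $Y$; for $\P_\epsilon(M)$ it is the poset of
nonzero idempotents of $\overline T$. To $e\in E$ we attach the space $\Xi_e$ of
rational characters of the orbit, and the reflection group
$W_*(e)=\{w\in W\mid we=e\}$. Put $S=H^*_T(\mathrm{pt})$. Our main result,
Theorem \ref{main}, is a ring isomorphism
$$
H^*_{G\times G}(X)\;\simeq\;\bigoplus_{p\ge0}
H^p\bigl(E,\;e\mapsto S^{W_*(e)}\otimes_{\Sym\Xi_e}S\bigr)^W ,
$$
valid for {\em every} group embedding. It comes with formulas for the rings
$H^*_{T\times T}(X)$ and $H^*(X)$. The last one is the cohomology of an explicit
finite-dimensional differential algebra.

We then find the exact range of validity of Gonzales' theorem. For complete $X$,
his congruences always describe the summand $p=0$. The other summands form the
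nilradical, and they vanish if and only if $H^{\odd}(X)=0$ (Theorem \ref{gkm}).
This holds for some embeddings that are not rationally smooth, but for no simple
one among them (Theorem \ref{simple}). Since $X$ is rationally smooth exactly when
$Y$ is, one may expect that $H^{\odd}(X)=0$ exactly when $H^{\odd}(Y)=0$. We prove
this for toroidal and for simple embeddings, and disprove it in general (Theorem
\ref{counter}).

\smallskip

The method is to replace $X$ by the closure $\cN$ of the normalizer of $T$. This
variety is used in \cite{lp} and \cite[Theorem 3.10]{go} for toroidal embeddings,
where it is a disjoint union of copies of $Y$. In general the copies meet, but an
argument modelled on Baird \cite{ba} shows that $\cN$ still computes the
cohomology of $X$. We then treat $\cN$ as a diagram of tori, as is done for toric
varieties in \cite{wzz,fr}. The idea of obtaining products from the formality of
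such a diagram is found in Lunts \cite{lu} and, for smooth symmetric varieties, in
Guillermou \cite{gu}.

\smallskip

The paper has four sections. Section 1 collects facts on orbits and on diagrams of
algebras. Section 2 studies $\cN$. Section 3 contains the main results and the
comparison with $Y$. Section 4 treats simple embeddings.

\subsection*{Notation and Conventions}
Varieties are complex and cohomology has rational coefficients. The action of
$G\times G$ is written $(g,h)\cdot x=gxh^{-1}$. Let $N$ be the normalizer of $T$
and $\Xi$ the character group of $T$ tensored with $\Q$. Thus $S=\Sym\Xi$, with
$\Xi$ in degree $2$. We put
$$\bS=S\otimes S,\qquad \bR=S^W\otimes S^W,\qquad \overline S=S/(S^W_+).$$
Recall that $S$ is free over the polynomial ring $S^W$. Fix a maximal compact
subgroup $K\subset G$ in which $T_K=T\cap K$ is a maximal torus, and put
$$\bK=K\times K,\qquad \bT=T_K\times T_K,\qquad \Gamma=(N\cap K)\times(N\cap K).$$
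Equivariant cohomology for $G\times G$ and $T\times T$ is computed with $\bK$ and
$\bT$. We write dga for differential graded algebra, and $\Omega(-)$ for
Sullivan's commutative dga of rational polynomial forms \cite[\S10]{fht}.

\section{Preliminaries}

\subsection{Idempotents and orbits}
Let $X$ be a group embedding. By Sumihiro's theorem \cite{su}, $X$ is covered by
$G\times G$-stable open sets, each of which is open in a projective embedding. The
two lemmas below can be checked on such a cover, and they are unaffected by a
central torus that acts trivially. So in their proofs we take $X=\P_\epsilon(M)$,
where $M$ has unit group $G$, and we use the theory of reductive monoids
\cite{re:lam} as recalled in \cite[Section 1]{go}.

\begin{lem}\label{component}
The variety $Y$ is a normal toric variety, and it is a connected component of the
fixed locus of $\diag T$ in $X$.
\end{lem}

\begin{proof}
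The closure $\overline T\subset M$ is normal and equals the centralizer of $T$ in
$M$. It remains to see that $Y$ is open in the fixed locus. There $\diag T$ acts
on the fibres of the line bundle $\mathcal O(m)$, for $m$ sufficiently divisible,
by a locally constant character, which is trivial on $Y$. If it is trivial at
$[x]$, then $txt^{-1}$ takes finitely many values for $t\in T$. Hence $x$ commutes
with $T$, and $[x]\in Y$.
\end{proof}

Let $Y_{\ge0}$ be the nonnegative part of $Y$. It meets every $T_K$-orbit exactly
once. Let $E\subset Y_{\geq0}$ be the set of distinguished points of the
$T$-orbits, ordered by $f\le e$ if $f\in\overline{Te}$. Conjugation by $W$
preserves $Y_{\ge0}$ and $E$. For $e\in E$, let $C_W(e)$ be its stabilizer in $W$,
and put
$$T_e=\{t\in T\mid te=e\},\qquad \Xi_e=\{\chi\in\Xi\mid\chi|_{T_e}=0\},\qquad
d(e)=\dim Te=\dim\Xi_e .$$
The group $T_e$ is a torus. For $X=\P_\epsilon(M)$, the points of $E$ are the
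classes of the nonzero idempotents of $\overline T$, and $d(e)+1$ is the rank.

\begin{lem}\label{orbits}
\begin{enumerate}[(a)]
\item Each $G\times G$-orbit meets $E$ in exactly one $W$-orbit.
\item For $e\in E$ there are opposite parabolic subgroups $P_e,P_e^-$, whose
common Levi subgroup $L_e\supset T$ has Weyl group $C_W(e)$, with the following
properties. The group $G_e=\{g\in L_e\mid ge=e\}$ is connected and normal in
$L_e$, with maximal torus $T_e$. The orbit $GeG$ is a homogeneous bundle over
$G/P_e\times G/P_e^-$ with fibre $L_e/G_e$.
\item Let $W_*(e)\subset C_W(e)$ be the Weyl group of $G_e$. For $w,w'\in W$ and
$e,e'\in E$, we have $wTe=w'Te'$ if and only if $e=e'$ and $w^{-1}w'\in W_*(e)$.
\item The $T\times T$-fixed points are the points $we$ with $d(e)=0$, and they lie
in closed $G\times G$-orbits. There are finitely many one-dimensional
$T\times T$-orbits. Those outside the orbits $GfG$ with $d(f)=0$ are the $Teu$
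with $d(e)=1$ and $u\in W$. The character of $Teu$ is proportional to
$(\lambda_e,-\lambda_e\circ\mathrm{int}(u))$, where $\lambda_e$ spans $\Xi_e$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b) see \cite[Subsection 1.1 and Proposition 1.2]{go}, with
$L_e=C_G(e)$. The group $G_e$ is connected because each component of a normal
subgroup of $L_e$ meets $T$, and $G_e\cap T=T_e$. In (c), the equality $e=e'$ is
the uniqueness of the idempotent factor of an element of the Renner monoid.
Moreover, $n\in N$ satisfies $ne\in Te$ if and only if $n\in T(N\cap G_e)$.
Assertion (d) is \cite[Theorems 2.1, 2.5 and Lemma 2.9]{go}, where rational
smoothness is not assumed.
\end{proof}

By normality, $G_e$ acts trivially on $\overline{Te}$ from the left. Hence
$$f\le e\quad\Longrightarrow\quad W_*(e)\subset W_*(f)\ \text{ and }\
\Xi_f\subset\Xi_e .$$
Also, $W_*(e)$ acts trivially on $\Xi_e$, since the coroots of $G_e$ take values
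in $T_e$. If $d(e)=0$, then $G_e=L_e$ and $W_*(e)=C_W(e)$. We fix a set
$\Lambda\subset E$ of representatives of the $W$-orbits.

\subsection{Diagrams of algebras}
A {\em diagram} $\cF$ on a finite poset $\Pi$ consists of commutative dgas
$\cF_r$, $r\in\Pi$, and compatible restriction maps $\cF_r\to\cF_{r'}$ for
$r\le r'$. Its cochains are
$$C^p(\Pi,\cF)=\prod_{r_0<\dots<r_p}\cF_{r_p},$$
with coboundary and cup product
\begin{align*}
(\delta\varphi)(r_0,\dots,r_{p+1})&=\textstyle\sum_i(-1)^i
\varphi(r_0,\dots,\widehat{r_i},\dots,r_{p+1}),\\
(\varphi\psi)(r_0,\dots,r_{p+p'})&=\varphi(r_0,\dots,r_p)\,
\psi(r_p,\dots,r_{p+p'}).
\end{align*}
Here every value is restricted to the last element of the chain on the left. With
the usual signs, the total complex $C^*(\Pi,\cF)$ is a dga, and we denote its
cohomology by $H^*(\Pi,\cF)$. Objectwise quasi-isomorphisms of diagrams induce
quasi-isomorphisms of these dgas. The next two lemmas are standard in substance.

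\begin{lem}\label{mv}
Let $\pi:U\to\Pi$ be a map from a topological space such that every
$U_r=\pi^{-1}(\Pi_{\ge r})$ is open. Then restriction
$\Omega(U)\to C^*(\Pi,\Omega(U_\bullet))$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We use induction on $|\Pi|$, the empty case being trivial. Let $r$ be minimal. If
$r$ is the least element, then $U=U_r$, and inserting $r$ at the start of a chain
contracts the complex onto $\Omega(U_r)$. Otherwise $\Pi_{\ge r}$ and
$\Pi\setminus\{r\}$ are proper upper sets, and every chain lies in one of them.
Apply the five lemma to the two Mayer--Vietoris sequences.
\end{proof}

For a compact torus $Q$, let $\rE Q\to\rB Q$ be the bar construction. Both spaces
are abelian groups, functorial in $Q$, and $\rB Q=\rE Q/Q$.

\begin{lem}\label{tori}
There is a morphism of dgas $H^*(\rB Q)\to\Omega(\rB Q)$ which is natural in $Q$
and induces the identity in cohomology.
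\end{lem}

\begin{proof}
The singular simplices of $\rB S^1$ form a simplicial abelian group, whose
normalized complex has second homology $\pi_2(\rB S^1)=\mathbb Z$. As $\Q$ is
injective, the inclusion $\mathbb Z\subset\Q$ extends to an additive function $c$
on $2$-simplices that kills boundaries and degenerate simplices. This $c$ is a
normalized cocycle representing the generator of $H^2(\rB S^1)$. For a character
$\chi$ of $Q$, the cocycle $c\circ\rB\chi$ is additive in $\chi$ and natural in
$Q$. Now apply Whitney's natural cochain map from normalized cochains to $\Omega$,
which is a right inverse to integration \cite[Chapter 2]{du}, and extend to the
symmetric algebra.
\end{proof}

\section{The closure of the normalizer}

Put $\cN=\bigcup_{w\in W}wY$. This is a closed $N\times N$-stable subvariety of
$X$, and $\cN=\Gamma\cdot Y$.

\subsection{Reduction to $\cN$}

\begin{prop}\label{reduction}
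The action map $\bK\times_\Gamma\cN\to X$ induces an isomorphism in cohomology.
Consequently, restriction gives an isomorphism
$$H^*_{G\times G}(X)\simeq H^*_\Gamma(\cN)=H^*_{T\times T}(\cN)^{W\times W}.$$
\end{prop}

\begin{proof}
The map is proper. Its image is closed and contains the open orbit, because
$G=KTK$. So it is surjective.

Let $y\in Y$. The stabilizer $\bT_y$ is a torus containing $\diag T_K$, so its
centralizer in $\bK$ is $\bT$. It follows that $\bT_y$ is a maximal torus of the
stabilizer $\bK_y$, and that its normalizer in $\bK_y$ is $\Gamma_y$.

Suppose that $y'=k\cdot y$ lies in $Y$, where $k\in\bK$. After multiplying $k$ by
an element of $\bK_{y'}$ we may assume that $k\bT_yk^{-1}=\bT_{y'}$. Taking
centralizers, we see that $k$ normalizes $\bT$, that is, $k\in\Gamma$. Thus
$\bK y\cap\cN=\Gamma y$, and the fibre over $y$ is $\bK_y/\Gamma_y$.

The quotient of a compact Lie group by the normalizer of a maximal torus is
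rationally acyclic. So the Vietoris--Begle theorem gives the first assertion. The
second follows by comparing the Borel fibrations over $\rB\bK$.
\end{proof}

\subsection{An algebraic model}
Let $\cR$ be the set of $T\times T$-orbits in $\cN$, ordered by inclusion of
closures. By Lemma \ref{orbits}(c), these are the orbits $O_{we}=wTe$, with
$e\in E$ and $w\in W/W_*(e)$. The elements below $we$ are the $wf$ with $f\le e$.
For $X=\P_\epsilon(M)$, the poset $\cR$ consists of the nonzero elements of the
Renner monoid, with its order as an inverse monoid.

For $r\in\cR$, let $\bT_r\subset\bT$ be the stabilizer of the points of $O_r$, and
put $\bS_r=H^*(\rB\bT_r)$. These quotients of $\bS$ form a
$W\times W$-equivariant diagram on $\cR$, with zero differentials. For $e\in E$ we
have
$$\bS_e=\bS/(\chi\otimes1-1\otimes\chi\mid\chi\in\Xi_e)
=S\otimes_{\Sym\Xi_e}S .$$

Since $N\to W$ need not split, we divide by a finite group. By Tits \cite{tits},
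there is a finite subgroup $\widetilde W\subset N\cap K$ which contains, for every
root $\alpha$, a representative of $s_\alpha$ in the group generated by the root
subgroups $U_{\pm\alpha}$. In particular $\widetilde W\cap G_e$ maps onto
$W_*(e)$. Put $\mu=\widetilde W\cap T$ and $Q=\bT/(\mu\times\mu)$, and let $Q_r$
be the image of $\bT_r$ in $Q$. Then
$$\Gamma/(\mu\times\mu)=Q\rtimes(W\times W),$$
so $\Gamma$ acts on $Q$ and on $\rE Q$ by translations and automorphisms.

\begin{lem}\label{angle}
Let $U_r\subset\cN$ be the open set $\bigcup_{r'\ge r}O_{r'}$.
\begin{enumerate}[(a)]
\item $U_r$ deformation retracts $\bT$-equivariantly onto an orbit $\bT/\bT_r$.
\item There are continuous maps $\theta_r:U_r\to Q/Q_r$, compatible with the
inclusions $U_{r'}\subset U_r$, whose disjoint union is $\Gamma$-equivariant.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $r=we$, and let $Y_e\subset Y$ be the affine chart with closed orbit $Te$.
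Then $U_r$ is the union of its closed subsets $w'Y_e$, $w'\in wW_*(e)$. Choose a
cocharacter $\nu$ in the relative interior of the cone of $Y_e$. Right
multiplication by $\nu(z)$, $0<z\le1$, extends continuously to $z=0$ on each
$w'Y_e$, hence on $U_r$. This retracts $U_r$ onto $O_r$, which in turn retracts
onto $\bT/\bT_r$.

(b) Each point of $\cN$ can be written $\tau\cdot ny$ with $\tau\in\bT$,
$n\in\widetilde W$ and $y\in Y_{\ge0}$. On $U_r$ we define
$\theta_r(\tau\cdot ny)$ to be the class of $\tau$.

To see that this is well defined, let $\tau\cdot ny=\tau'\cdot n'y'\in O_{r'}$,
where $r'\ge r$. By Lemma \ref{orbits}(c), the points $y,y'$ lie in one orbit
$Te'$, and $n'\in\mu\,n\,(\widetilde W\cap G_{e'})$. Since $G_{e'}$ fixes $y'$, we
may assume that $n'=n$, after changing $\tau'$ by an element of $\mu\times1$. Then
$y$ and $y'$ lie in one $T_K$-orbit, so $y=y'$. Hence
$\tau^{-1}\tau'\in\bT_{r'}\subset\bT_r$.

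The map $\theta_r$ is continuous because
$\bT\times\widetilde W\times Y_{\ge0}\to\cN$ is a proper surjection. Compatibility
and $\bT$-equivariance are clear. Equivariance under
$\widetilde W\times\widetilde W$ follows from
$(n_1,n_2)\cdot ny=(n_1nn_2^{-1})(n_2yn_2^{-1})$.
\end{proof}

The group $\Gamma$ acts freely on the contractible space
$\bE=\rE\bK\times\rE Q$, and we form Borel constructions with $\bE$. By Lemma
\ref{tori}, the forms on any space over $\rB Q$ are a dga over
$H^*(\rB Q)=\bS$. This applies to $\bE\times_\bT\cN$.

\begin{prop}\label{model}
The dgas $\Omega(\bE\times_\bT\cN)$ and $C^*(\cR,\bS_\bullet)$ are joined by a
chain of $W\times W$-equivariant quasi-isomorphisms of dgas over $\bS$. In
cohomology, restriction to $H^*_\bT(O_r)=\bS_r$ corresponds to evaluation on the
one-element chain $(r)$.
\end{prop}

\begin{proof}
Consider the maps
$$\bE\times_\bT U_r\longrightarrow \rE Q/Q_r\longleftarrow\rB Q_r ,$$
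where the first sends $[\xi,\xi',x]$ to $\xi'\theta_r(x)^{-1}$. They are maps over
$\rB Q$, natural in $r$ and compatible with $W\times W$. The second is a weak
equivalence. By Lemma \ref{angle}, the first is up to homotopy the map
$\rB\bT_r\to\rB Q_r$ induced by an isogeny, so it is an isomorphism in rational
cohomology. With Lemma \ref{tori} we obtain equivariant quasi-isomorphisms of
diagrams of dgas over $\bS$:
$$\Omega(\bE\times_\bT U_\bullet)\longleftarrow\Omega(\rE Q/Q_\bullet)
\longrightarrow\Omega(\rB Q_\bullet)\longleftarrow\bS_\bullet .$$
Apply $C^*(\cR,-)$ and then Lemma \ref{mv}. All these maps commute with evaluation
on $(r)$.
\end{proof}

\section{Cohomology of group embeddings}

\subsection{The main result}
For $e\in E$ define
$$\cA_e=S^{W_*(e)}\otimes_{\Sym\Xi_e}S,\qquad
\cB_e=\overline S{}^{\,W_*(e)}\otimes\overline S\otimes{\textstyle\bigwedge}\Xi_e .$$
The differential of $\cA_e$ is zero. In $\cB_e$, an exterior generator
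$\chi\in\Xi_e$ has degree $1$ and differential $\chi\otimes1-1\otimes\chi$, and
the first two factors consist of cocycles. The inclusions $W_*(e)\subset W_*(f)$
and $\Xi_f\subset\Xi_e$, for $f\le e$, make $\cA$ and $\cB$ into diagrams on $E$.
They are equivariant for the action of $W$ on all factors. Put
$$\cH^p=H^p(E,\cA)^W .$$
A class in $\cH^p$ whose values have degree $2j$ has total degree $p+2j$.

\begin{thm}\label{main}
Let $X$ be any group embedding. There are isomorphisms of graded algebras over
$\bR$, $\bS$ and $\Q$ respectively:
\begin{enumerate}
\item $H^*_{G\times G}(X)\simeq\bigoplus_p\cH^p$,
\item $H^*_{T\times T}(X)\simeq\bigoplus_p\bS\otimes_\bR\cH^p$,
\item $H^*(X)\simeq H^*(E,\cB)^W$.
\end{enumerate}
\end{thm}

\begin{proof}
A chain in $\cR$ has the form $we_0<\dots<we_p$, where the chain
$e_0<\dots<e_p$ in $E$ is unique and $w$ is unique modulo $W_*(e_p)$. Moreover
$\cA_e=\bS_e^{W_*(e)\times1}$. So restriction to the chains of $E$ identifies
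$C^*(\cR,\bS_\bullet)^{W\times1}$ with $C^*(E,\cA)$. Since
$W\times W=(W\times1)\rtimes\diag W$, we get an isomorphism of dgas
$$C^*(\cR,\bS_\bullet)^{W\times W}\simeq C^*(E,\cA)^W .$$
Taking invariants in Proposition \ref{model}, we conclude that
$\Omega(\bE\times_\Gamma\cN)$ and $C^*(E,\cA)^W$ are joined by quasi-isomorphisms
of dgas over $\bR$. Now (1) follows from Proposition \ref{reduction}. By the
Leray--Hirsch theorem,
$H^*_{T\times T}(X)=\bS\otimes_\bR H^*_{G\times G}(X)$, which gives (2).

For (3), let $\rho_1,\dots,\rho_m$ be homogeneous polynomial generators of $\bR$.
If $C$ is a dga in which $\bR$ acts through central cocycles, put
$$\Kos(C)=C\otimes{\textstyle\bigwedge}(z_1,\dots,z_m),\qquad dz_i=\rho_i .$$
This construction preserves quasi-isomorphisms.

The space $\rE\bK\times X$ is a principal $\bK$-bundle over
$\rE\bK\times_\bK X$. Hence $H^*(X)$ is the cohomology algebra of
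$\Omega(\rE\bK\times_\bK X)\otimes\bigwedge(z_1,\dots,z_m)$, where $dz_i$ is the
pullback of a cocycle on $\rB\bK$ representing $\rho_i$ \cite[\S15]{fht}. By
Proposition \ref{reduction} we may pull back further to $\bE\times_\Gamma\cN$. On
$\bE/\Gamma$, these cocycles differ by coboundaries from the images of the
$\rho_i$ under our map $\bR\to\Omega(\bE/\Gamma)$. A translation of the $z_i$
therefore gives
$$H^*(X)\simeq H^*\bigl(\Kos\Omega(\bE\times_\Gamma\cN)\bigr)
\simeq H^*\bigl(\Kos(C^*(E,\cA)^W)\bigr).$$

Finally, let
$\widetilde\cA_e=S^{W_*(e)}\otimes S\otimes\bigwedge\Xi_e$ be the Koszul
resolution of $\cA_e$. It is natural in $e$, equivariant, and free over $\bR$, and
$\widetilde\cA_e/\bR_+\widetilde\cA_e=\cB_e$. Hence both maps
$$\Kos(C^*(E,\cA)^W)\longleftarrow\Kos(C^*(E,\widetilde\cA)^W)
\longrightarrow C^*(E,\cB)^W$$
are quasi-isomorphisms of dgas.
\end{proof}

The dga $C^*(E,\cB)^W$ is finite-dimensional, so (3) reduces the ring $H^*(X)$ to
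linear algebra on the fan and the root system. The spaces $\Xi_e$ cannot be
replaced by combinatorial data: already the Betti numbers of a toric variety are
not determined by the poset $E$ \cite{mc}.

\subsection{Complete embeddings}
Let $X$ be complete. For $e\in E$, the elements of $E_{<e}$ correspond to the
nonzero cones in the complete fan of $\overline{Te}$. So the order complex of
$E_{<e}$ is a sphere of dimension $d(e)-1$. Its top reduced cohomology is a line
$o_e$, on which $C_W(e)$ acts by its determinant on $\Xi_e$.

Filter $C^*(E,\cA)$ by the value of $d$ on the last element of a chain. The $p$-th
graded piece is $\bigoplus_{d(e)=p}\cA_e\otimes\widetilde C^{*-1}(E_{<e})$. Its
cohomology is $\bigoplus_{d(e)=p}\cA_e\otimes o_e$, in cochain degree $p$ only.
Taking invariants, we find that $\cH^p$ is the $p$-th cohomology of a complex with
one summand for each $G\times G$-orbit:
$$D^0\xrightarrow{\ \partial\ }D^1\xrightarrow{\ \partial\ }\cdots,\qquad
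D^p=\bigoplus_{e\in\Lambda,\ d(e)=p}(\cA_e\otimes o_e)^{C_W(e)} .$$
Its differential is induced by the restriction maps, with incidence signs.

Each $\bS_e$ has a Koszul resolution of length $d(e)$ by free $\bR$-modules, and
$D^p$ is a direct summand of a sum of modules $\bS_e$ with $d(e)=p$. Therefore
\begin{equation}\label{pd}
\operatorname{proj.dim}_\bR D^p\le p,\qquad\text{and $D^p$ is a torsion module for $p>0$.}
\end{equation}
Let $X_0$ be the union of the closed $G\times G$-orbits. Restriction to the points
$e\in\Lambda$ with $d(e)=0$ identifies $H^*_{G\times G}(X_0)$ with
$\bigoplus\bS^{C_W(e)\times C_W(e)}=D^0$. We view classes in
$H^*_{T\times T}(X_0)=\bS\otimes_\bR D^0$ as $\bS$-valued functions on the
$T\times T$-fixed points.

\begin{thm}\label{gkm}
Let $X$ be a complete group embedding, and let
$j^*:H^*_{T\times T}(X)\to H^*_{T\times T}(X_0)$ be the restriction map.
\begin{enumerate}
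\item The kernel of $j^*$ is $\bigoplus_{p>0}\bS\otimes_\bR\cH^p$. It equals both
the nilradical and the $\bS$-torsion submodule. The subalgebra
$\bS\otimes_\bR\cH^0$ maps isomorphically onto the image.
\item The image of $j^*$ consists of all $\varphi$ such that
$$\varphi(f_1u)\equiv\varphi(f_2u)\mod(\lambda_e,-\lambda_e\circ\mathrm{int}(u))$$
for all $u\in W$ and all $e\in E$ with $d(e)=1$, where $f_1,f_2$ are the two
elements below $e$.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $j^*$ is injective;
\item the complex $D^\bullet$ is exact in positive degrees;
\item $H^*_{T\times T}(X)$ is a free $\bS$-module;
\item $H^{\odd}(X)=0$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1) By the last assertion of Proposition \ref{model}, the restriction map
$H^*_{G\times G}(X)\to D^0$ kills $\cH^p$ for $p>0$, and on $\cH^0$ it is the
inclusion of $\ker\partial$. Tensoring with $\bS$ gives the kernel of $j^*$ and
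the last claim. The kernel is nilpotent because chains in $E$ have bounded length,
and it is torsion by \eqref{pd}. The target of $j^*$ is reduced and torsion-free,
so (1) follows.

(2) We localize in codimension one, following Chang and Skjelbred \cite{cs}. Let
$X_1$ be the union of the $T\times T$-orbits of dimension at most one. By the exact
sequence of the pair $(X_1,X^{T\times T})$, a function on the fixed points extends
to a class on $X_1$ if and only if its values at the two ends of each invariant
curve agree modulo the character of the curve. For
$\varphi\in H^*_{T\times T}(X_0)$ this is automatic on the curves in $X_0$. By
Lemma \ref{orbits}(d), the other curves give the stated congruences. In particular
these are necessary.

Conversely, suppose that $\varphi$ satisfies them. Let $\mathfrak p\subset\bS$ be
a prime of height at most one. The stabilizers of the points of $X\setminus X_1$
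have codimension at least two, so $H^*_{T\times T}(X,X_1)_{\mathfrak p}=0$ by the
localization theorem. Hence $\varphi$ lies in the image of $j^*$ localized at
$\mathfrak p$, and $\partial\varphi$ vanishes in
$(\bS\otimes_\bR D^1)_{\mathfrak p}$. By \eqref{pd} and the Auslander--Buchsbaum
formula, every associated prime of $\bS\otimes_\bR D^1$ has height at most one.
Thus $\partial\varphi=0$, that is, $\varphi\in\bS\otimes_\bR\cH^0$.

(3) By (1), we have (a)$\Leftrightarrow$(b) and (c)$\Rightarrow$(a). Assume (b),
and let $Z^p\subset D^p$ be the cocycles. The exact sequences
$0\to Z^p\to D^p\to Z^{p+1}\to0$ and \eqref{pd} show, by descending induction,
that $Z^p$ has projective dimension at most $p$. So the graded module
$\cH^0=Z^0$ is free, and (c) holds. If (a) and (c) hold, then
$H^*_{T\times T}(X)$ lies in even degrees and surjects onto $H^*(X)$, by the
Eilenberg--Moore spectral sequence. This gives (d). Finally, (d) implies (c)
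because the Serre spectral sequence of the Borel fibration degenerates.
\end{proof}

For projective $X$, the congruences in (2) are those of \cite[Theorem 3.8]{go}.
So the description of the image given there needs no hypothesis on singularities,
and the injectivity asserted there holds precisely when $H^{\odd}(X)=0$. The same
congruences describe the rational equivariant operational Chow ring
\cite[Appendix]{go:chow}. That ring is therefore isomorphic to
$H^*_{T\times T}(X)$ modulo its nilradical.

\begin{ex}
Let $X$ be the normal projective cone over the wonderful compactification of an
adjoint group of rank at least two. This is a group embedding. It is the Thom
space of a line bundle on a variety without odd cohomology, so $j^*$ is injective.
Its polytope is a pyramid whose base is not a simplex. Hence $Y$ is not
simplicial, and $X$ is not rationally smooth \cite{re:rat}.
\end{ex}

\subsection{Comparison with the associated toric variety}
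Call $X$ {\em toroidal} if $W_*(e)=1$ for all $e\in E$. For complete $X$, this
says that every closed orbit is $G/B\times G/B^-$, with $B,B^-$ opposite Borel
subgroups. Let
$$\iota^*:H^*_{G\times G}(X)\longrightarrow H^*_{T\times T}(Y)^W$$
be the restriction map. For rationally smooth projective $X$, it is injective, and
it is bijective in the toroidal case \cite[Theorem 3.10]{go}. We show that the
second statement holds for all singularities and that the first does not.

\begin{prop}\label{toric}
\begin{enumerate}[(a)]
\item If $X$ is toroidal, then $\iota^*$ is an isomorphism.
\item If $X$ is complete and $H^{\odd}(X)=0$, then $H^{\odd}(Y)=0$. The converse
holds for complete toroidal $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{orbits}(c), $\cN$ is the disjoint union of the $wY$. The group
$W\times W$ permutes them transitively, and the stabilizer of $Y$ is $\diag W$.
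Apply Proposition \ref{reduction}.

(b) By the localization theorem, the vanishing of odd cohomology passes to the
fixed locus of any subtorus. So the first claim follows from Lemma
\ref{component}. If $X$ is toroidal and $H^{\odd}(Y)=0$, then
$H^*_{G\times G}(X)$ is torsion-free by (a). Hence $\cH^p=0$ for $p>0$, and
Theorem \ref{gkm} applies.
\end{proof}

Every full-dimensional $W$-invariant polytope $\cP\subset\Xi$ defines a projective
embedding of $G$ whose associated toric variety is that of $\cP$ \cite{tim,ab}.
For a face $F$ of $\cP$, we write $Y_F\subset Y$ for the corresponding orbit
closure.

\begin{thm}\label{counter}
There is a projective embedding $X$ of $PGL_2\times\G^6$ with $H^{\odd}(Y)=0$ and
$H^{\odd}(X)\ne0$. For this embedding, $\iota^*$ is not injective.
\end{thm}

\begin{proof}
Let $\cP_0\subset\Q^3$ be defined by
$$0\le s,t\le1,\qquad |y|\le s+t,\qquad |y|\le3-2s-t .$$
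Its vertices are
$$o=(0,0,0),\quad o'=(1,1,0),\quad a_\pm=(1,0,\pm1),\quad b_\pm=(0,1,\pm1),\quad
c_\pm=(\tfrac13,1,\pm\tfrac43).$$
Its eight facets are
$$oa_+a_-,\quad o'a_+a_-,\quad ob_+b_-,\quad o'c_+b_+b_-c_-,\quad
oa_\pm c_\pm b_\pm,\quad o'a_\pm c_\pm .$$
Let $\cP\subset\Q^7$ be the set of points $(x_1,x_2,x_3,x_4,s,t,y)$ with
$(s,t,y)\in\cP_0$ and
$$0\le x_1\le s,\qquad0\le x_2\le1-s,\qquad0\le x_3\le t,\qquad0\le x_4\le1-t .$$
It is defined by twelve inequalities: these eight, and the four that involve $y$.
Let $W$ act by $y\mapsto-y$, and let $X$ be the embedding defined by $\cP$.

Let $\pi:\cP\to\cP_0$ be the projection. For a face $F$ of $\cP_0$, let $k(F)$ be
the number of functions among $s,1-s,t,1-t$ that are not identically zero on $F$.
Over the relative interior of $F$, the fibre of $\pi$ is a cube of dimension
$k(F)$. Each face of this cube gives one face of $\cP$ that maps onto $F$, and
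every face of $\cP$ arises once in this way.

\smallskip
{\em Step 1: $H^{\odd}(Y)=0$.}
Let $F'\subset F''$ be faces of $\cP$, and suppose that $\cP$ is simple at every
vertex of $F'$. Let $U\subset Y_{F''}$ be the union of the orbits whose faces meet
$F'$. Then $U$ is a simplicial toric variety, and a one-parameter subgroup
contracts it onto the projective simplicial toric variety $Y_{F'}$. By Poincar\'e
duality, $H_c^{\odd}(U)=0$.

Delete from $\cP_0$ all faces containing $b_+$, then those containing $c_+$, then
$b_-$, then $c_-$. At each step the deleted faces are those containing the given
vertex $v$ inside a single face $F$. This face is, in turn, $\cP_0$, $o'a_+c_+$,
$oa_-c_-b_-$ and $o'a_-c_-$. At each vertex of $\cP$ over $b_\pm$ or $c_\pm$,
exactly seven of the twelve inequalities are equalities. So the previous paragraph
applies to $\pi^{-1}(v)\subset\pi^{-1}(F)$. It therefore suffices to show that
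$H^{\odd}(Y_1\cup Y_2)=0$, where $Y_1$ and $Y_2$ lie over the two remaining
triangles $oa_+a_-=\{t=0\}$ and $o'a_+a_-=\{s=1\}$.

The polytope of $Y_1$ is the product of the segment $0\le x_4\le1$ with the join
of a segment and a rectangle. So $Y_1$ is the product of $\P^1$ with a twice
iterated projective cone over $\P^1\times\P^1$, and it has no odd cohomology. The
same holds for $Y_2$, with $x_1$ in place of $x_4$.

The intersection $Y_1\cap Y_2$ is $(\P^1)^3$. Let $\xi_1,\xi_4,\eta$ be the
generators of its cohomology that correspond to $x_1,x_4,y$. The image of
$H^*(Y_1)$ contains $\xi_4$, that of $H^*(Y_2)$ contains $\xi_1$, and both contain
the ample class $L=\xi_1+\xi_4+2\eta$. The sum of the two images thus contains
$H^0$ and $H^2$, and it is stable under multiplication by $L$. By hard Lefschetz
it is all of $H^*(Y_1\cap Y_2)$. The Mayer--Vietoris sequence completes Step 1.

\smallskip
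{\em Step 2: $H^{\odd}(X)\neq0$.}
We compute the virtual Poincar\'e polynomial $h_X(q)$, normalized so that the
affine line contributes $q$. Let $\sigma_0,\sigma_1,\sigma_2$ be the sums of
$(q-1)^{\dim F}$ over the $W$-orbits of faces $F$ of $\cP$ that are, respectively,
fixed pointwise by $W$, stable but not fixed pointwise, and not stable. By Lemma
\ref{orbits}(b), the corresponding $G\times G$-orbit is a torus, the product of
$PGL_2$ with a torus, or a torus bundle over $\P^1\times\P^1$. Hence
$$h_X=\sigma_0+q(q+1)\sigma_1+(q+1)^2\sigma_2 .$$
Put $u=q-1$ and $v=q+1$. The faces over a face $F$ of $\cP_0$ contribute
$u^{\dim F}v^{k(F)}$ in total. Going through the faces of $\cP_0$ we get, with
congruences modulo $q^3$,
\begin{align*}
\sigma_0&=2v^2&&\equiv2+4q+2q^2,\\
\sigma_1&=2uv^2+4u^2v^3+u^3v^4&&\equiv1+q-3q^2,\\
\sigma_2&=2v^2+v^3+5uv^3+uv^4+2u^2v^4&&\equiv-1-2q+q^2 .
\end{align*}
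Thus $h_X\equiv1+q\pmod{q^3}$. If $H^{\odd}(X)$ were zero, the coefficient of
$q^2$ would be the dimension of the weight $4$ part of $H^*(X)$. This dimension is
positive, because of the square of an ample class. So $H^{\odd}(X)\ne0$.

\smallskip
By Theorem \ref{gkm} and \eqref{pd}, $H^*_{G\times G}(X)$ has nonzero
$\bR$-torsion. As $H^*_{T\times T}(Y)$ is free, $\iota^*$ kills this torsion.
\end{proof}

\section{Simple group embeddings}

Let $X$ be a projective embedding with a single closed orbit. Then $Y$ is the
toric variety of a weight polytope $\cP=\operatorname{conv}(W\lambda)$, with
$\lambda$ dominant. Call a node $\alpha$ of the Dynkin diagram $\Delta$
{\em marked} if $s_\alpha\lambda\ne\lambda$, and let $J$ be the set of unmarked
nodes. Every component of $\Delta$ has a marked node, and $\dim\cP=|\Delta|$. We
use two known facts; see \cite[Remark 4.5]{go}.
\begin{itemize}
\item The $W$-orbits of faces of $\cP$ correspond to the subsets $I\subset\Delta$
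all of whose components have a marked node. The face
$F_I=\operatorname{conv}(W_I\lambda)$ has dimension $|I|$ \cite{pr}.
\item $X$ is rationally smooth if and only if $\cP$ is a simple polytope
\cite{re:rat}.
\end{itemize}

\subsection{Faces of weight polytopes}

\begin{lem}\label{count}
Let $Y$ be a projective toric variety with $H^{\odd}(Y)=0$. Then no face of its
polytope has more facets than vertices.
\end{lem}

\begin{proof}
Let $F$ be a face of dimension $n\geq1$ with $m$ facets. The variety $Y_F$ is a
connected component of the fixed locus of a one-parameter subgroup, so
$H^{\odd}(Y_F)=0$. Its Betti numbers therefore add up to the number of vertices of
$F$. The Borel--Moore homology sequence of the open orbit reads
$\Q^n\to\Q^m\to H_{2n-2}(Y_F)$, so $b_{2n-2}\ge m-n$. The other $n$ even Betti
numbers are positive. Hence $F$ has at least $m$ vertices.
\end{proof}

\begin{lem}\label{badface}
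If the weight polytope $\cP$ is not simple, then one of its faces has more facets
than vertices.
\end{lem}

\begin{proof}
Consider the following connected subdiagrams $I$, where $n\ge3$.
$$
\begin{array}{c|l|l|c|c}
&\text{type of $I$}&\text{marked nodes of $I$}&\text{vertices of $F_I$}&\text{facets of $F_I$}\\ \hline
\text{(i)}&A_3&\text{the middle one}&6&8\\
&B_3,\ C_3&\text{the middle one}&12&14\\
\text{(ii)}&B_n,\ C_n,\ D_n\ (n\ge4\text{ for }D)&\text{the first one}&2n&2^n\\
\text{(iii)}&A_n&\text{the two ends}&n(n+1)&2^{n+1}-2\\
&B_n,\ C_n&\text{the two ends}&n2^n&3^n-1
\end{array}
$$
In (i) the face is an octahedron or a cuboctahedron, and in (ii) it is a
cross-polytope. In (iii) it has $|W_I|/(n-1)!$ vertices, and one facet for each
ray of the Coxeter fan. In every row there are more facets than vertices. So we
assume that none of these subdiagrams occurs, and we prove that $\cP$ is simple.
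The conditions on $J$ that we obtain are those of Renner \cite{re:desc}.

Since (i) does not occur, a marked node $\alpha$ has at most one neighbour in $J$.
Let $J_\alpha$ be the component of $J$ containing it, or $\emptyset$ if there is
none. A connected Dynkin diagram has at most one multiple bond or branch node in
total. So if $J_\alpha$ contained a multiple bond, or $J_\alpha\cup\{\alpha\}$ had
a branch node, the path to it from $\alpha$ would extend to a subdiagram (ii).
Hence $J_\alpha$ is of type $A$, and $\alpha$ is attached to one of its ends. It
follows that $|W_J\alpha|\le|J_\alpha|+1$.

If $J_\alpha=J_\beta\ne\emptyset$ for marked nodes $\alpha\ne\beta$, then the path
from $\alpha$ to $\beta$ is a subdiagram (iii). So the $J_\alpha$ are pairwise
disjoint. The edges of $\cP$ at $\lambda$ are the $W_J$-translates of the segments
$[\lambda,s_\alpha\lambda]$ with $\alpha$ marked. Their number is at most
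$\sum_\alpha(|J_\alpha|+1)\le|\Delta|=\dim\cP$. Thus $\cP$ is simple.
\end{proof}

\subsection{Equivariant cohomology of simple group embeddings}
The cohomology of every simple embedding is given by Theorem \ref{main}. We can
now say exactly when it is seen on the closed orbit.

\begin{thm}\label{simple}
For a simple projective embedding $X$, the following are equivalent.
\begin{enumerate}[(a)]
\item Restriction of $H^*_{T\times T}(X)$ to the closed orbit is injective.
\item $H^{\odd}(X)=0$.
\item $H^{\odd}(Y)=0$.
\item $X$ is rationally smooth.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{gkm} gives (a)$\Rightarrow$(b), and Proposition \ref{toric} gives
(b)$\Rightarrow$(c). If (c) holds, then $\cP$ is simple by Lemmas \ref{count} and
\ref{badface}, which gives (d). Finally, (d)$\Rightarrow$(a) is
\cite[Theorem 4.6]{go}.
\end{proof}

Thus the summands $\cH^p$ with $p>0$ are not all zero for any simple embedding
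outside Renner's list of rationally smooth types \cite[Theorem 4.4]{go}.

\end{document}
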